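\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{mainrem}[mainthm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Span}{span}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fTrop}{\mathfrak{Trop}}
\newcommand{\an}[1]{#1^{\mathrm{an}}}
\newcommand{\ad}[1]{#1^{\mathrm{ad}}}

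\title{A direct proof of the adic limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Foster and Payne proved that the adic analytification of a closed subscheme of a toric variety is, as a locally topologically ringed space, the limit of its adic tropicalizations. We give a short proof that works near one point at a time. It uses no projective compactification, admissible blowups, or algebraization, and it does not rely on the description of an adic space as the limit of all its formal models. It also applies under a weaker hypothesis on the system of embeddings, namely the one under which Foster, Gross, and Payne recovered the Berkovich space. Cofinality of Gubler models follows by quasi-compactness.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$, complete for a nontrivial nonarchimedean valuation, and a separated $K$-scheme $X$ of finite type. If $X$ has enough closed embeddings $\iota\colon X\hookrightarrow Y_\Sigma$ in toric varieties, then its Berkovich space $\an X$ is homeomorphic to the limit of the tropicalizations $\Trop(X,\iota)$ \cite{Pay09,FGP14}. Foster and Payne \cite{FP23} proved an analogue for Huber's adic space $\ad X$ that also recovers the sheaf $\sO^\circ$ of functions bounded by $1$. Each polyhedral cover $\Delta$ of $\Trop(X,\iota)$ determines a formal model $\fX_{(\iota,\Delta)}$ of $\an X$, called a \emph{Gubler model}, and their \emph{adic tropicalization} is the limit under refinement
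\[
\fTrop(X,\iota)=\varprojlim_\Delta \fX_{(\iota,\Delta)}.
\]

The purpose of this note is to give a direct proof of their theorem. We consider inverse systems $\cS$ of toric embeddings with the following property, introduced in \cite{FGP14}. A \emph{monomial} is a nonzero scalar multiple of a character.

\begin{itemize}
\item[$(\star)$] The scheme $X$ is covered by affine opens $U_1,\dots,U_r$ such that, for each $j$ and each nonzero $f\in K[U_j]$, some $\iota\in\cS$ realizes $U_j$ as the preimage of a torus invariant open set $W$, and $f$ as the pullback of a monomial regular on $W$.
\end{itemize}

\begin{mainthm}\label{thm:main}
If an inverse system $\cS$ of toric embeddings of $X$ has property $(\star)$, then specialization gives an isomorphism of locally topologically ringed spaces
\[
(\ad X,\sO^\circ)\xrightarrow{\ \sim\ }\varprojlim_{\iota\in\cS}\fTrop(X,\iota).
\]
\end{mainthm}

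\noindent In \cite[Theorem~1.1]{FP23} this conclusion is obtained under a condition $(\dagger)$. That condition asks, given a finite set of functions on each $U_j$, for a single embedding in which every $U_j$ is the preimage of an invariant \emph{affine} open and the given functions are pullbacks of characters regular there. Since $(\dagger)$ implies $(\star)$, Theorem~\ref{thm:main} contains their result. It also shows that $(\star)$ is enough to recover the structure sheaf, although the introduction of \cite{FP23} suggests that more should be needed.

The proof in \cite{FP23} rests on the theorem that a quasi-compact adic space is the limit of all its formal models \cite[Theorem~2.22]{Sch12}. To apply it, the authors compactify the affine pieces of $X$ and show that the Gubler models of a projective scheme are cofinal. That step uses Raynaud's theorem on admissible blowups, algebraization of coherent sheaves, a finiteness theorem of Raynaud and Gruson, and W{\l}odarczyk's embedding algorithm. The result is then transferred to affinoid domains, and finally to the system $\cS$.

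Our proof makes no comparison with arbitrary formal models, and it uses none of these results. It consists of two observations. First, a germ of $\sO^\circ$ is an algebraic function plus a small error, and once finitely many algebraic functions are made monomial, both summands are regular on the formal chart of one explicit polyhedron (Proposition~\ref{prop:local}). Second, the local rings at a compatible family of points of the Gubler models are dominated by a single valuation ring, and this gives a point of $\ad X$ (Proposition~\ref{prop:points}). Beyond the basic properties of the objects in the statement, we use only Farkas' lemma, the existence of a valuation ring dominating a local domain, and the fact that a rational fan can be completed.

The first observation also gives the cofinality theorem \cite[Theorem~1.2]{FP23}, again under the weaker hypothesis.

\begin{mainthm}\label{thm:cofinal}
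Suppose $\cS$ has property $(\star)$, and let $\fV$ be an admissible formal model of a compact analytic domain $V\subset\an X$. Then there are $\iota\in\cS$, a polyhedral cover $\Delta$ of $\Trop(X,\iota)$, and a finite subcomplex $\Delta'\subset\Delta$ such that $\fX_{\Delta'}$ is a model of $V$ dominating $\fV$.
\end{mainthm}

\begin{mainrem}
The outline, in which surjectivity comes from directedness and the topology comes from $(\star)$, is that of \cite[\S3]{FGP14}. Polyhedra like the one in Proposition~\ref{prop:local} occur in \cite[\S4.1]{FP23}, and analytic functions are replaced by algebraic ones in \cite[\S4.2]{FP23}. Proposition~\ref{prop:points} adapts a standard argument about Riemann--Zariski spaces; compare \cite{vdPS95}, \cite{Tem11}, and \cite[\S8.1]{Bha17}. What is new here is that these local arguments suffice for the whole theorem.
\end{mainrem}

\begin{mainrem}
Foster and Payne obtain polyhedral covers from a completion theorem of Coles and Friedenberg \cite[Theorem~1.1]{CF23b}. We need only the case of one polyhedron, and prove it in Lemma~\ref{lem:complete}. The proof combines Friedenberg's passage to a rational fan in higher dimension \cite[\S3]{Fri19} with a variant of the slicing along interior rays in \cite[\S3]{CF23b}.
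\end{mainrem}

\section{Preliminaries}

Let $R\subset K$ be the valuation ring and $\Gamma=\val(K^*)\subset\RR$ the value group. Fix $\pi\in R$ with $0<\val(\pi)<\infty$. All completions are $\pi$-adic. As in \cite{FP23}, the arrows in an inverse system $\cS$ are induced by maps of fans and commute with the embeddings, and any two members of $\cS$ are dominated by a third. The scheme $X$ need not be reduced or irreducible, and its image in a toric variety need not meet the dense torus.

\subsection{Locally topologically ringed spaces}

A \emph{locally topologically ringed space} is a locally ringed space $(Z,\sO_Z)$ in which $\sO_Z$ is a sheaf of topological rings. In particular, for an open cover $W=\bigcup W_i$, the map $\sO_Z(W)\to\prod\sO_Z(W_i)$ is a topological embedding. Morphisms are local on stalks and continuous on sections. Limits in this category are discussed in \cite[\S2.2]{Fos16}; we use only their universal property.

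\subsection{Adic analytifications}\label{sec:adic}

We recall the standard description of $\ad X$ from \cite{Hub93,Hub94}. A point $x\in\ad X$ consists of a point of $X$, its \emph{support}, and an equivalence class of valuations $f\mapsto|f(x)|$ on the residue field there. The valuation may have any rank. It must be at most $1$ on $R$, and every nonzero value must exceed some positive power of $|\pi(x)|$. The space $\ad X$ is $T_0$. The subsheaf $\sO^\circ\subset\sO$ consists of the sections $s$ with $|s(x)|\le1$ at all points, and carries the subspace topology.

Let $U\subset X$ be an affine open. An \emph{integral model} of $U$ is a finitely generated $R$-subalgebra $A\subset K[U]$ with $A[1/\pi]=K[U]$. It determines an affinoid open subset
\[
V_A=\{x\in\ad U:|a(x)|\le1\text{ for all }a\in A\},
\]
and these subsets cover $\ad U$. The ring $\sO(V_A)$ is $\widehat A[1/\pi]$, and $\widehat A$, with its $\pi$-adic topology, is an open and closed subring of it. Since the image of $K[U]$ is dense,
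\begin{equation}\label{eq:dense}
\sO(V_A)=K[U]+\widehat A.
\end{equation}

The rational subsets form a basis of $V_A$. Each can be written as $\{|f_1|,\dots,|f_m|\le|g|\}$, with $g$ and the $f_i$ in $K[U]$ and with $f_1$ a power of $\pi$ \cite[\S3]{Hub93}. This subset is $V_{A'}$ for the integral model $A'=A[f_1/g,\dots,f_m/g]$ of the distinguished open $D(g)\subset U$. So the sets $V_A$, for integral models $A$ of distinguished opens of $U$, form a basis of $\ad U$.

\section{Adic tropicalization}

This section recalls the constructions of \cite{Gub13} and \cite[\S3]{FP23}, and proves the three facts about polyhedra that we need.

\subsection{Polyhedral covers}

Let $\Sigma$ be a fan in $N_\RR$, let $M$ be the lattice dual to $N$, and write $U_\sigma=\Spec K[S_\sigma]$ for the affine open of $Y_\Sigma$ given by $\sigma\in\Sigma$. The space $\Trop(Y_\Sigma)$ is glued from the open sets $\Trop(U_\sigma)=\Hom(S_\sigma,\RR\cup\{\infty\})$. It is the disjoint union of the strata $N_\RR/\Span(\tau)$ for $\tau\in\Sigma$, and $N_\RR$ is dense in it. The image of $\an X$ under an embedding $\iota$ followed by tropicalization is $\Trop(X,\iota)$.

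A nonempty polyhedron $P\subset N_\RR$ is \emph{admissible} if it is defined by finitely many inequalities $\langle u,v\rangle\ge\gamma$ with $u\in M$ and $\gamma\in\Gamma$, and its recession cone $\sigma_P$ belongs to $\Sigma$. Its closure $\overline P$ in $\Trop(Y_\Sigma)$ is the union of its projections to the strata indexed by the faces of $\sigma_P$ \cite[Proposition~3.19]{Rab12}. A \emph{polyhedral cover} of $\Trop(X,\iota)$ is a polyhedral complex $\Delta$ of admissible polyhedra whose closures form a locally finite family covering $\Trop(X,\iota)$. We construct covers from the following classical fact.

\begin{theorem*}[\cite{Sum74}; see \cite{Roh11} for a polyhedral proof]
Every finite rational fan is a subfan of a finite complete rational fan.
\end{theorem*}

\begin{lemma}\label{lem:complete}
Every admissible polyhedron $P$ is a face of a polyhedral cover of $\Trop(Y_\Sigma)$, and hence of $\Trop(X,\iota)$.
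\end{lemma}

\begin{proof}
Write $P=\{v:\langle u_i,v\rangle\ge\epsilon_i\gamma_i,\ 1\le i\le m\}$ with $\epsilon_i=\pm1$ and $\gamma=(\gamma_i)\in\Gamma_{\ge0}^m$. Then $P$ is the slice at $t=\gamma$ of the rational cone
\[
C=\{(v,t)\in N_\RR\times\RR^m: t_i\ge0\text{ and }\langle u_i,v\rangle\ge\epsilon_it_i\text{ for all }i\}.
\]
This cone meets $N_\RR\times0$ in its face $\sigma_P\times0$. So $\Sigma\times0$ and the faces of $C$ together form a fan $\Sigma'$.

Complete $\Sigma'$. Then, in order of increasing dimension, subdivide each cone not in $\Sigma'$ by joining its already subdivided boundary to the ray through a lattice point $b$ in its relative interior. Call the resulting complete fan $\Theta$. Let $\psi\ge0$ be the function that is linear on each cone of $\Theta$, vanishes on the cones of $\Sigma'$, and is $1$ at each chosen point $b$. It has rational slopes, and its zero set in any cone of $\Theta$ is a cone of $\Sigma'$.

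Put $\delta=\val(\pi)$. For $\theta\in\Theta$, and for $I$ a point $\{n\delta\}$ or an interval $[n\delta,(n+1)\delta]$ with $n\in\ZZ_{\ge0}$, set
\[
Q(\theta,I)=\{v\in N_\RR:(v,\gamma)\in\theta\text{ and }\psi(v,\gamma)\in I\}.
\]
The nonempty $Q(\theta,I)$ form a polyhedral complex with support $N_\RR$, and $P=Q(C,\{0\})$. They are defined by inequalities with slopes in $M$ and constants in $\Gamma$. The recession cone of $Q(\theta,I)$ is the slice at $t=0$ of $\theta\cap\psi^{-1}(0)\in\Sigma'$, so it belongs to $\Sigma$.

It remains to consider the closures. Let $e_1,\dots,e_k$ generate $S_\sigma$, for $\sigma\in\Sigma$. The open sets $\Omega=\{w:w(e_i)>-c\text{ for all }i\}$, for $c>0$, cover $\Trop(U_\sigma)$, and each $\Omega\cap N_\RR$ lies within bounded distance of $\sigma$. Since $\psi$ is Lipschitz and vanishes on $\sigma\times0$, the function $\psi(\,\cdot\,,\gamma)$ is bounded on $\Omega\cap N_\RR$. Thus $\Omega$ meets only finitely many $Q(\theta,I)$ and, being open, only finitely many of their closures. So the closures are locally finite in $\Trop(Y_\Sigma)$. Their union is therefore closed, and it contains the dense subset $N_\RR$.
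\end{proof}

\begin{lemma}\label{lem:refine}
Let $f\colon\iota'\to\iota$ be a morphism of toric embeddings, induced by a linear map $\phi\colon N'_\RR\to N_\RR$. Let $\Delta'$ and $\Delta$ be polyhedral covers for $\iota'$ and $\iota$. For $P'\in\Delta'$ and $P\in\Delta$ we have
\begin{equation}\label{eq:closure}
\overline{P'\cap\phi^{-1}(P)}=\overline{P'}\cap\Trop(f)^{-1}(\overline P),
\end{equation}
and the nonempty polyhedra $P'\cap\phi^{-1}(P)$ form a polyhedral cover for $\iota'$.
\end{lemma}

\begin{proof}
A point $w\in N_\RR/\Span(\tau)$ is the limit of $v+cy$ as $c\to\infty$, where $v$ is any lift of $w$ and $y$ is any point in the relative interior of $\tau$. By the description of $\overline P$ above, $w\in\overline P$ if and only if $v+cy\in P$ for all large $c$. The same holds in $N'_\RR$, and $\phi$ takes such a path for $w'$ to such a path for $\Trop(f)(w')$. This proves \eqref{eq:closure}.

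The nonempty intersections form a polyhedral complex, and by \eqref{eq:closure} their closures are locally finite and cover $\Trop(X,\iota')$. The recession cone of $P'\cap\phi^{-1}(P)$ is $\sigma_{P'}\cap\phi^{-1}(\sigma_P)$. This is a face of $\sigma_{P'}$, because $\phi$ maps $\sigma_{P'}$ into a cone of $\Sigma$, and that cone meets $\sigma_P$ in a face. So the intersections are admissible.
\end{proof}

\subsection{Gubler models}\label{sec:gubler}

Fix $\iota\colon X\hookrightarrow Y_\Sigma$. For a monomial $t=a\chi^u$, let $\ell_t$ be the affine function $\val(a)+\langle u,\cdot\,\rangle$ on $N_\RR$. For an admissible polyhedron $P$, let
\[
A_P\subset K[\iota^{-1}(U_{\sigma_P})]
\]
be the $R$-span of the pullbacks of the monomials $t$ with $\ell_t\ge0$ on $P$. It is an integral model of $\iota^{-1}(U_{\sigma_P})$ \cite[\S6]{Gub13}. We write $V_P=V_{A_P}$ and $\fX_P=\Spf\widehat A_P$.

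Let $\Delta$ be a polyhedral cover, and put $\lambda=(\iota,\Delta)$. The schemes $\Spec A_P$, for $P\in\Delta$, glue to a flat separated $R$-scheme $\sX_\lambda$ with generic fiber $X$. Its completion is the Gubler model $\fX_\lambda$. For a subcomplex $\Delta'$, the open formal subscheme $\fX_{\Delta'}$ is the union of the $\fX_P$ with $P\in\Delta'$, and it is a formal model of the preimage of $\bigcup_{P\in\Delta'}\overline P$ in $\an X$. In particular, $\fX_\lambda$ is a formal model of $\an X$. See \cite[\S\S6--7]{Gub13} and \cite[\S4]{CF23a}.

As for any formal model, there is a specialization morphism \cite[Proposition~4.1]{Hub94}
\[
\spe_\lambda\colon(\ad X,\sO^\circ)\longrightarrow\fX_\lambda .
\]
It satisfies $\spe_\lambda^{-1}(\fX_P)=V_P$, and sends $x\in V_P$ to the prime $\{a\in A_P:|a(x)|<1\}$. Over a basic open $\Spf\widehat A$, where $A=A_P[1/a]$, the map on sections is the inclusion $\widehat A\subset\sO^\circ(V_A)$. Hence
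\begin{equation}\label{eq:inj}
\sO_{\fX_\lambda}\longrightarrow(\spe_\lambda)_*\sO^\circ\quad\text{is injective.}
\end{equation}

\begin{lemma}\label{lem:farkas}
Let $\sigma\in\Sigma$, and let $T$ be a finite set of monomials whose exponents generate $S_\sigma$. Suppose $x\in\ad{\iota^{-1}(U_\sigma)}$ satisfies $|t(x)|\le1$ for all $t\in T$. Then
\[
P=\{v\in N_\RR:\ell_t(v)\ge0\text{ for all }t\in T\}
\]
is admissible with recession cone $\sigma$, and $x\in V_P$.
\end{lemma}

\begin{proof}
Consider combinations $\sum_{t\in T}c_t\ell_t$ with all $c_t\ge0$. The vectors $(c_t)$ giving a prescribed linear part in $M$ form a rational polyhedron. So any of them can be replaced by a rational one without increasing the constant term.

If $P$ were empty, Farkas' lemma \cite[Chapter~7]{Sch86} would give a combination equal to a negative constant, and we could take the $c_t$ to be integers. Then $\prod t^{c_t}$ would be a scalar of negative valuation, contradicting $|t(x)|\le1$. So $P$ is nonempty. Its recession cone is $\sigma$, since the exponents generate $S_\sigma$.

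Now let $q$ be a monomial with $\ell_q\ge0$ on $P$. By the affine form of Farkas' lemma, $\ell_q$ is a combination as above plus a nonnegative constant. Taking the coefficients rational and clearing denominators gives $q^d=b\prod t^{n_t}$, with $b\in R$ and integers $d>0$ and $n_t\ge0$. Hence $|q(x)|\le1$. These monomials span $A_P$, so $x\in V_P$.
\end{proof}

\subsection{The inverse system of Gubler models}\label{sec:system}

Let $\Lambda$ be the collection of pairs $\lambda=(\iota,\Delta)$, where $\iota\in\cS$ and $\Delta$ is a polyhedral cover of $\Trop(X,\iota)$. Write $(\iota',\Delta')\ge(\iota,\Delta)$ if some arrow $\iota'\to\iota$ of $\cS$ carries each face of $\Delta'$ into a face of $\Delta$. Every embedding has a cover, by Lemma~\ref{lem:complete} with $P=\{0\}$. Lemma~\ref{lem:refine} then shows that $\Lambda$ is directed.

For $\lambda'\ge\lambda$, pulling back monomials gives a morphism $\sX_{\lambda'}\to\sX_\lambda$ extending the identity of $X$. It does not depend on the arrow, because the models are flat and separated. Its completion $\fX_{\lambda'}\to\fX_\lambda$ commutes with specialization. These morphisms define both the limits $\fTrop(X,\iota)$ and the maps between them. Thus
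\[
\varprojlim_{\iota\in\cS}\fTrop(X,\iota)=\varprojlim_{\lambda\in\Lambda}\fX_\lambda,
\]
and the map in Theorem~\ref{thm:main} is the one with components $\spe_\lambda$.

\section{The adic limit theorem}

From now on, $\cS$ has property $(\star)$. We show that the Gubler models account for all open sets and all germs of $\sO^\circ$, and that their limit has no extra points. Both theorems follow.

\subsection{Germs and points}

\begin{proposition}\label{prop:local}
Let $V$ be an open neighborhood of $x\in\ad X$, and let $s_1,\dots,s_n\in\sO^\circ(V)$. Then there are $(\iota,\Delta)\in\Lambda$ and $P\in\Delta$ such that $x\in V_P\subset V$ and each $s_i|_{V_P}$ lies in $\widehat A_P$.
\end{proposition}

\begin{proof}
By \S\ref{sec:adic} we may assume that $V=V_A$, where $A$ is an integral model of a distinguished open $D(g)$ in some $U_j$. Using \eqref{eq:dense}, write
\[
s_i=f_i+h_i,\qquad f_i\in K[D(g)],\quad h_i\in\widehat A.
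\]
Let $F\subset K[D(g)]$ consist of the $f_i$ and finitely many generators of $A$, with zero omitted. Then $|f(x)|\le1$ for all $f\in F$.

Write each element of $F$ as a function on $U_j$ divided by a power of $g$. Apply $(\star)$ to $g$ and to each numerator, and choose $\iota\colon X\hookrightarrow Y_\Sigma$ in $\cS$ dominating the resulting embeddings. Intersect the preimages in $Y_\Sigma$ of the invariant opens given by $(\star)$, and remove the zero locus of the monomial that pulls back to $g$. We obtain an invariant open $W$ with $\iota^{-1}(W)=D(g)$, such that each $f\in F$ is the pullback of a monomial $t_f$ regular on $W$.

Choose $U_\sigma\subset W$ containing the image of the support of $x$. Choose generators $e_1,\dots,e_k$ of $S_\sigma$, and an integer $c$ such that $|\pi^c\chi^{e_i}(x)|\le1$ for all $i$. Lemma~\ref{lem:farkas}, applied to the monomials $t_f$ and $\pi^c\chi^{e_i}$, gives an admissible polyhedron $P$ with recession cone $\sigma$ and $x\in V_P$. By Lemma~\ref{lem:complete}, $P$ is a face of a polyhedral cover.

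By construction, every $f\in F$ restricts to an element of $A_P$. In particular $A$ maps into $A_P$, so $V_P\subset V_A$, and by continuity $\widehat A$ maps into $\widehat A_P$. Thus both $f_i$ and $h_i$ restrict to elements of $\widehat A_P$.
\end{proof}

\begin{proposition}\label{prop:points}
For every compatible family of points $p_\lambda\in\fX_\lambda$, there is $x\in\ad X$ with $\spe_\lambda(x)=p_\lambda$ for all $\lambda\in\Lambda$.
\end{proposition}

\begin{proof}
Regard $p_\lambda$ as a point in the special fiber of $\sX_\lambda$, and form the local ring
\[
B=\varinjlim_\lambda\sO_{\sX_\lambda,p_\lambda}.
\]
The element $\pi$ lies in its maximal ideal and, by flatness, is not nilpotent. Choose a prime $\mathfrak q\subset B$ not containing $\pi$, and a valuation ring $E_0$ dominating $B/\mathfrak q$. The ideal $\bigcap_n\pi^nE_0$ is prime and does not contain $\pi$. The quotient $E$ of $E_0$ by this ideal is therefore a valuation ring in which $\pi\ne0$ and $\bigcap_n\pi^nE=0$, and $B\to E$ is local.

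We obtain compatible $R$-morphisms $\Spec E\to\sX_\lambda$ sending the closed point to $p_\lambda$. They all restrict to the same $K$-morphism $\Spec(\operatorname{Frac}E)\to X$. Since $\bigcap_n\pi^nE=0$, this morphism and the valuation of $E$ define a point $x\in\ad X$. If $p_\lambda\in\fX_P$, then $\Spec E\to\sX_\lambda$ is given by a homomorphism $A_P\to E$ under which the maximal ideal pulls back to $p_\lambda$. This says that $x\in V_P$ and $\spe_\lambda(x)=p_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider first the continuous map from $\ad X$ to the limit $\varprojlim|\fX_\lambda|$ of the underlying topological spaces. By Proposition~\ref{prop:local}, the sets $V_P=\spe_\lambda^{-1}(\fX_P)$ form a basis of $\ad X$, so the topology of $\ad X$ is induced by this map. The map is then injective, because $\ad X$ is $T_0$, and it is surjective by Proposition~\ref{prop:points}. Hence it is a homeomorphism.

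Next we check on stalks that
\begin{equation}\label{eq:sheaves}
\varinjlim_\lambda\spe_\lambda^{-1}\sO_{\fX_\lambda}\longrightarrow\sO^\circ
\end{equation}
is an isomorphism of sheaves of rings. It is surjective by Proposition~\ref{prop:local}. For injectivity, let $s$ be a section of $\sO_{\fX_\lambda}$ near $\spe_\lambda(x)$ whose pullback vanishes on a neighborhood of $x$. We may take this neighborhood to be $\spe_\mu^{-1}(W)$, with $W$ open in some $\fX_\mu$. Pulling back $s$ and $W$ to a model above both $\lambda$ and $\mu$, we may assume that $\lambda=\mu$. Then $s$ vanishes near $\spe_\lambda(x)$, by \eqref{eq:inj}.

Finally, we verify the universal property of the limit. Let $z_\lambda\colon Z\to\fX_\lambda$ be compatible morphisms of locally topologically ringed spaces. By the homeomorphism and \eqref{eq:sheaves}, there is a unique morphism of ringed spaces $z\colon Z\to(\ad X,\sO^\circ)$ with $\spe_\lambda\circ z=z_\lambda$ for all $\lambda$. Its maps on stalks are filtered colimits of local homomorphisms, so they are local. For $\lambda=(\iota,\Delta)$ and $P\in\Delta$, the homomorphism
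\[
\sO^\circ(V_P)\longrightarrow\sO_Z(z^{-1}(V_P))
\]
is continuous, because on the open subring $\widehat A_P$ it agrees with the continuous map given by $z_\lambda$. The sets $V_P$ form a basis and $\sO_Z$ is a sheaf of topological rings, so $z$ is continuous on sections over every open set. Thus $(\ad X,\sO^\circ)$ is the limit of the $\fX_\lambda$, and the theorem follows from \S\ref{sec:system}.
\end{proof}

\subsection{Cofinality for compact analytic domains}

\begin{proof}[Proof of Theorem~\ref{thm:cofinal}]
The adic space $\ad V$ is a quasi-compact open subset of $\ad X$. Given $x\in\ad V$, choose an affine open $\Spf B\subset\fV$ containing its specialization. Apply Proposition~\ref{prop:local} to the preimage of $\Spf B$ in $\ad V$ and to finitely many topological generators of $B$. We obtain a neighborhood $V_P\subset\ad V$ of $x$ such that $B$ maps into $\widehat A_P$. So the inclusion of $V_P$ extends to a morphism $\fX_P\to\fV$.

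Finitely many of these neighborhoods $V_{P_1},\dots,V_{P_n}$ cover $\ad V$. Choose $(\iota,\Delta)\in\Lambda$ above the corresponding pairs, with linear maps $\phi_1,\dots,\phi_n$. Consider the faces $Q\in\Delta$ such that $\overline Q$ meets $\Trop(X,\iota)$ and $\phi_i(Q)\subset P_i$ for some $i$. Each such $\overline Q$ meets the compact image of $V$, so these faces generate a finite subcomplex $\Delta'$.

For any $Q\in\Delta$, the image $\phi_i(Q)$ lies in a face of the complex containing $P_i$, so $Q\cap\phi_i^{-1}(P_i)$ is empty or a face of $Q$. By \eqref{eq:closure}, the preimage of $\bigcup_{Q\in\Delta'}\overline Q$ in $\an X$ is therefore the union of the preimages of the $\overline{P_i}$, which is $V$. Hence $\fX_{\Delta'}$ is a model of $V$. A morphism of admissible formal schemes is determined by its generic fiber \cite[\S8.4]{Bos14}, so the composites $\fX_Q\to\fX_{P_i}\to\fV$ agree on overlaps. They glue to a morphism of models $\fX_{\Delta'}\to\fV$.
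\end{proof}

\end{document}
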